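# Convergence and fusion of the $N=1$ Neveu–Schwarz blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Neveu–Schwarz blocks of four super-primary fields converge in the whole elliptic disc and obey the fusion relation with the matrix conjectured by Hadasz. Both results hold for every central charge $c\in\mathbb C\setminus(-\infty,\frac32]$. They imply the bootstrap equation for the super-primary four-point function of the $N=1$ Liouville theory in the same range.

## 1. Introduction

A four-point function can be expanded in conformal blocks in more than one channel, and a conformal field theory is consistent only if these expansions agree. For a continuous spectrum, the natural way to show this is an integral transformation between the blocks of two channels. Its kernel for the Virasoro algebra was found by Ponsot and Teschner [2].

Hadasz [1] conjectured the corresponding matrix for the Neveu–Schwarz (NS) algebra and established its orthogonality. Chorążkiewicz and Hadasz [3] then obtained it from a free field computation at real Liouville coupling, explicitly leaving aside the domains and self-adjointness of the operators involved. The matrix has since been identified with a Racah–Wigner symbol [4] and studied as a special function [5].

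To our knowledge, neither the convergence of the NS blocks nor the fusion relation between them has been proved. For the Virasoro algebra with $c>25$ such statements are now theorems [6,7]. Their proofs start from the probabilistic construction of the Liouville theory, which is not available with fermions or for complex $c$.

We prove both statements for all $c\notin(-\infty,\frac32]$. The proof shows that the fusion integral has the same poles, residues and limit at infinity as the block, and so solves Zamolodchikov's recursion [8–10].

Several ingredients have precedents. Nemkov [11] observed that the Virasoro modular kernel shares the residues of the blocks. Difference equations for fusion kernels appear in [5,12], and conditions like (4.1) below are familiar from Baker–Akhiezer functions [13]. Positivity in tensor products is applied to blocks in [14]. The last step of Section 5.2 comes from Hardy's uncertainty principle [15].

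Section 2 states the results and derives the bootstrap equation. Sections 3 and 4 treat the blocks and the matrix separately. Section 5 proves the fusion relation for real coupling, and Section 6 passes to complex coupling. Special functions are collected in Appendix A.

## 2. The fusion matrix and the bootstrap

Let $c=\frac32+3Q^2$, $Q=b+b^{-1}$, $\operatorname{Re}b>0$, and $\Delta(P)=Q^2/8-P^2/2$. The external weights are $\Delta_i=\Delta(P_i)$ and the internal one is $\Delta=\Delta(x)$. The indices $j,j',\nu$ are taken mod 2, with $0$ for even (NS) and $1$ for odd (R). We write $f(a\pm x)=f(a+x)f(a-x)$ and $P_{rs}=\frac12(rb+s/b)$. Always $r\equiv s \pmod 2$, and $r,s\ge1$ unless stated otherwise.

### 2.1 The blocks

A *chain* of type $(\Delta_1,\Delta_2)$ in a graded NS module is a formal sum $\psi=\sum_k\psi_k$ over levels such that
$$
L_n\psi=(L_0+n\Delta_2-\Delta_1)\psi,\qquad G_{n+1/2}\psi=G_{1/2}\psi,\qquad n\ge1 . \tag{2.1}
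$$
An irreducible Verma module has one even chain $\psi^0_{12}$ and one odd chain $\psi^1_{12}$, normalized by $\langle\Delta|G_{1/2}^{\,j}\psi^j_{12}\rangle=1$. In the normalization of [1] the blocks are
$$
\mathcal F_j(x|z)=2^jz^{-\Delta_1-\Delta_2}\langle\psi^j_{43},z^{L_0}\psi^j_{12}\rangle .
$$
Put $q=e^{i\pi\tau}$, $z=\theta_2^4(q)/\theta_3^4(q)$ and $\gamma=\frac12\sum_iP_i^2-\frac18Q^2+\frac12$. The elliptic blocks $H_j=\sum_{k\in j/2+\mathbb N}H_{j,k}(x)q^k$ are defined by
$$
\mathcal F_j=(16q)^{-x^2/2}\,z^{\frac{Q^2}8-\Delta_1-\Delta_2}(1-z)^{\frac{Q^2}8-\Delta_2-\Delta_3}\,\theta_3(q)^{4\gamma-2}H_j(x|q). \tag{2.2}
$$

**Theorem 1.** *Let $\operatorname{Re}b>0$, $P_i\in\mathbb C$ and $x\ne\pm P_{rs}$. Then $H_j(x|q)$ converges for $|q|<1$. It is bounded on $x\in i\mathbb R$, locally uniformly in $q$.*

### 2.2 Explicit form of the fusion matrix

A prime marks the $t$-channel: $P_1\leftrightarrow P_3$ and $q'=e^{-i\pi/\tau}$. Let
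$$
(\mu_1,\dots,\mu_4)=(P_1-P_2,\,-P_1-P_2,\,P_4+P_3,\,P_4-P_3),\qquad \sigma=\tfrac12\textstyle\sum_f\mu_f ,
$$
so that $\{\mu'_f\}=\{\sigma-\mu_f\}$ and $\sigma'=\sigma$. Define
$$
N_j(x;\mu)=\frac{\Gamma_0(Q\pm2x)}{\prod_f\Gamma_j(\frac Q2+\mu_f\pm x)},\qquad \varpi(y)=\frac{\Gamma_0(Q\pm2y)}{\Gamma_0(\pm2y)}=-4\sin\pi by\,\sin\frac{\pi y}b ,
$$
$$
B_{u,\nu}=\prod_fS_\nu(\tfrac Q2+u+\mu_f),\qquad \Phi_{u,\nu}(x)_j=(-1)^{\nu j}S_{\nu+j}(-u\pm x),
$$
$$
I_{jj'}(x,y;\mu)=\sum_\nu\int\frac{du}i\,B_{u,\nu}\,\Phi_{u,\nu}(x)_j\,\Phi_{u+\sigma,\nu}(y)_{j'} . \tag{2.3}
$$
The contour runs upwards, with the poles of $B$ on its left and all other poles on its right. With $\alpha_i=\frac Q2+P_i$, the matrix of [1, Section 4.2] reads
$$
\mathbf F_{jj'}(x,y)=\frac{\varpi(y)}4\,\frac{N_j(x;\mu)}{N_{j'}(y;\mu')}\,I_{jj'}(x,y;\mu).
$$
The shift $u\to u-\sigma$ gives
$$
I_{jj'}(x,y;\mu)=I_{j'j}(y,x;-\mu'). \tag{2.4}
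$$
For imaginary momenta we can integrate along $\operatorname{Re}u=-\operatorname{Re}Q/4$. Then (A.3) and (A.4) give, locally uniformly in $b$ and $P_i$,
$$
|I_{jj'}(x,y)|\le Ce^{C(|x|+|y|)},\qquad |N_{j'}(y)|^{-1}\le C\,4^{-|y|^2}e^{C|y|}. \tag{2.5}
$$

**Theorem 2.** *Let $\operatorname{Re}b>0$, $\operatorname{Im}\tau>0$ and $x,P_i\in i\mathbb R$. Then*
$$
\mathcal F_j(x|z)=\sum_{j'}\int_{i\mathbb R_+}\frac{dy}i\,\mathbf F_{jj'}(x,y)\,\mathcal F'_{j'}(y|1-z), \tag{2.6}
$$
*and the integral converges absolutely.*

### 2.3 The bootstrap equation

Insert $\Upsilon_j(w)^{-1}=\Gamma_j(w)\Gamma_j(Q-w)$ into the structure constants quoted in [1, Section 2]. Up to a factor symmetric in the $P_i$, the $s$-channel correlator becomes
$$
G(z)=\sum_j\int_{i\mathbb R_+}\frac{dx}i\,\varpi(x)\,\frac{\mathcal F_j(x|z)}{N_j(x;\mu)}\,\frac{\mathcal F_j(x|\bar z)}{N_j(x;-\mu)} .
$$

**Corollary.** *For $\operatorname{Re}b>0$ and $P_i\in i\mathbb R$ one has $G(z)=G'(1-z)$.*

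*Proof.* Apply (2.6) to $\mathcal F_j(x|z)$ in $G$. In $G'$ apply it to $\mathcal F'_{j'}(y|1-\bar z)$, with the momenta $(-P_3,-P_2,-P_1,-P_4)$. By (2.4), both results equal
$$
\frac14\sum_{j,j'}\iint\frac{dx}i\frac{dy}i\,\varpi(x)\varpi(y)\,I_{jj'}(x,y;\mu)\,\frac{\mathcal F'_{j'}(y|1-z)}{N_{j'}(y;\mu')}\,\frac{\mathcal F_j(x|\bar z)}{N_j(x;-\mu)} .
$$
This integral converges absolutely by Theorem 1 and (2.5). ∎

## 3. Properties of the blocks

### 3.1 Known identities

We use three published identities between formal series.

**Residues** [9,10]. For $b^2\notin\mathbb Q$ the rational function $H_{j,k}$ has at most simple poles, located at $\pm P_{rs}$ with $rs\le2k$. Near them
$$
H_j(x)=\frac{R^j_{rs}\,q^{rs/2}\,H_{j+r}(P_{r,-s})}{P_{rs}^2-x^2}+\text{regular}, \tag{3.1}
$$
$$
R^j_{rs}=\epsilon^j_{rs}\,2^{3rs+1}A_{rs}\prod_f\prod_{k,l}\frac{\mu_f+P_{2k+1-r,\,2l+1-s}}2,\qquad A_{rs}=2^{rs-2}\prod_{m,n}\frac1{mb+n/b}.
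$$
In $R^j_{rs}$ the indices satisfy $0\le k<r$, $0\le l<s$ and $k+l\equiv j$, and $\epsilon^j_{rs}$ is $-1$ raised to the number of such pairs. Explicitly,
$$
\epsilon^j_{rs}=1\quad(r\text{ even}),\qquad \epsilon^j_{rs}=(-1)^{j+(r+s)/2}\quad(r\text{ odd}).
$$
In $A_{rs}$ they satisfy $-r<m\le r$, $-s<n\le s$ and $m\equiv n$, with $(0,0)$ and $(r,s)$ omitted. This value of $A_{rs}$ was proposed in [16], and Appendix B proves it.

**The pillow formula** ([17, Section 7], and [18] for NS blocks). A change of local coordinate is implemented by a universal real series $\mathsf J=\exp\sum_{n\ge1}u_nL_{-n}$. For chains $\psi,\tilde\psi$ of types $(\Delta_1,\Delta_2)$ and $(\Delta_4,\Delta_3)$,
$$
\langle\tilde\psi,z^{L_0}\psi\rangle=z^{\frac c{24}}(1-z)^{\frac c{24}-\Delta_2-\Delta_3}\,\theta_3(q)^{\frac c2-4\sum\Delta_i}\,\langle\mathsf J\tilde\psi,(16q)^{L_0-\frac c{24}}\mathsf J\psi\rangle . \tag{3.2}
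$$
Only the Virasoro part of (2.1) enters here. In particular,
$$
H_j=2^j\prod_{n\ge1}(1-q^{2n})^{3/4}\,\langle\mathsf J\psi^j_{43},(16q)^{L_0-\Delta}\mathsf J\psi^j_{12}\rangle .
$$

**A solvable case** [10,19]. For $c=\frac32$ and $\Delta_i=\frac18$,
$$
(\Delta/2)^jH_j=\vartheta_j(q),\qquad \vartheta_0(q)=\theta_3(q^2),\quad\vartheta_1(q)=\theta_2(q^2). \tag{3.3}
$$

### 3.2 A uniform bound

Let $b>0$ and $M_k(b)=\sup_{x\in i\mathbb R}|H_{j,k}(x)|$. We show that
$$
M_k\le C_\rho\,\rho^{-k}\quad(0<\rho<1),\qquad M_k\le C\,Q^{2k}. \tag{3.4}
$$
The first bound is locally uniform in $b$ and $P_i$. The second holds for all $b>0$ at fixed $P_i$.

For a chain in a unitary module put $\|\psi\|_\rho^2=\sum_k(16\rho)^k\|(\mathsf J\psi)_k\|^2$. Under tensor products of chains the types add and these norms multiply.

Take the Fock space of two free superfields, with vacuum $\Omega$, zero momentum, and background charge $\lambda=\sqrt{Q^2-1}$ along the first field. It is a unitary NS module of central charge $c-\frac32$ and lowest weight $\lambda^2/8$. For $\beta\in\mathbb C^2$ let $\chi=\exp(\sum_{n>0}\beta\cdot a_{-n}/n)\,\Omega$. Since $a_n\chi=\beta\chi$ for $n>0$, this is a chain of type
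$$
\big(\tfrac18\lambda^2+\tfrac12\beta\cdot\beta,\ \tfrac12\beta\cdot\beta+\tfrac i2\lambda\beta_1\big).
$$
Choose $\beta$ so that the type is $(\Delta_1-\frac18,\Delta_2-\frac18)$. This is always possible, with $|\beta|=O(Q)$.

The hermitian product $\langle\chi,z^{L_0}\chi\rangle$ equals $z^{\lambda^2/8}(1-z)^{-|\beta|^2}$. By (3.2), the series $\|\chi\|^2_q$ is therefore a product of powers of $z/16q$, $1-z$ and $\theta_3$, with exponents $O(Q^2)$. These three functions are holomorphic and nonzero in $|q|<1$ and equal 1 at $q=0$. Hence $\|\chi\|_\rho$ is finite for $\rho<1$, and is bounded uniformly in $b$ for $\rho=Q^{-2}$.

Next take the Verma module with central charge $\frac32$ and weight $\Delta_\circ=\Delta-\lambda^2/8\ge\frac18$. By continuity we may assume it irreducible, and it is then unitary. Let $\psi^j_\circ$ be its chains of type $(\frac18,\frac18)$. By (3.3), $\Delta_\circ^j\|\psi^j_\circ\|^2_\rho$ is finite and independent of $\Delta_\circ$.

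The lowest vector of the tensor product of the two modules generates the Verma module with parameters $(c,\Delta)$. The orthogonal projection $\Pi$ onto it commutes with the NS algebra. Thus $\Pi(\psi^j_\circ\otimes\chi)$ is a normalized chain, so it equals $\psi^j_{12}$, and
$$
\|\psi^j_{12}\|_\rho\le\|\psi^j_\circ\|_\rho\,\|\chi\|_\rho .
$$
The same holds for $\psi^j_{43}$. The Cauchy–Schwarz inequality now gives (3.4).

The construction also gives the limit of large $x$, obtained semiclassically in [10]. Realize the first factor as a Fock space. At each fixed level, $L_{-n}$ and $G_{-r}$ act on the tensor product as $\sqrt{2\Delta_\circ}$ times the creation operators of that factor, plus $O(1)$. So $\Pi$ tends to the projection onto (first factor)$\,\otimes\,\Omega$. The components of $\Delta_\circ^{j/2}\mathsf J\psi^j_\circ$ have constant norm, and (3.3) yields, coefficient by coefficient,
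$$
\lim_{x\to\infty}(-x^2/4)^jH_j(x|q)=\vartheta_j(q). \tag{3.5}
$$

Finally, $H_{j,k}\prod_{rs\le2k}(P^2_{rs}-x^2)$ is a polynomial in $x^2$ and $Q^2$, because the Kac determinant has a constant leading coefficient in $\Delta$. The maximum principle in $\operatorname{Re}x\ge0$ gives
$$
|H_{j,k}(x)|\le M_k\prod_{rs\le2k}\Big|\frac{x+P_{rs}}{x-P_{rs}}\Big| . \tag{3.6}
$$
At fixed $x$ the product is $e^{O(\sqrt k)}$, since $\sum_{rs\le2k}(r+s)^{-1}=O(\sqrt k)$. This proves Theorem 1 for real $b$.

### 3.3 The recursion as a linear system

Let $b^2$ be non-real or a positive quadratic irrational. Then $|mb+n/b|\ge C^{-1}(|m|+|n|)^{-1}$ for integers $(m,n)\neq(0,0)$. We first show that
$$
|R^j_{rs}|\le\big(C\max(r,s)\big)^{C\min(r,s)}=e^{o(rs)}. \tag{3.7}
$$
Suppose $r\ge s$, the other case being symmetric. Up to a bounded factor, $R^j_{rs}$ is the product of the numbers $2\mu_f+(2k+1-r)b+(2l+1-s)/b$, divided by the product of the numbers $mb+n/b$.

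At fixed $l$ the numerators form four progressions of step $4b$. So do the denominators with $n=2l+1-s$ or $n=2l+2-s$. Match them at bounded distance, leaving $O(1)$ factors unmatched. Each unmatched factor contributes at most $Cr$. The matched ones contribute at most $\prod(1+C/|mb+n/b|)\le(Cr)^C$. The product over $l$ gives (3.7).

By (3.1) and (3.5), as formal series,
$$
H_j(x)=\delta_{j0}\,\vartheta_0(q)+\sum_{r,s}\frac{R^j_{rs}\,q^{rs/2}\,v^{j+r}_{rs}}{P_{rs}^2-x^2},\qquad v^j_{rs}=H_j(P_{r,-s}). \tag{3.8}
$$
Setting $x=P_{m,-n}$ gives a linear system $v=v_0+\mathsf R(q)v$. Give sequences the norm $\sup|v^j_{mn}|(m+n)^{-2}$. Since
$$
|P^2_{rs}-P^2_{m,-n}|^{-1}\le C(r+s)^2(m+n)^2,
$$
(3.7) makes $\mathsf R$ a norm-convergent sum of rank-one operators. It is holomorphic in $q^{1/2}$ for $|q|<1$, and $\mathsf R(0)=0$. By the analytic Fredholm theorem, $(1-\mathsf R)^{-1}$ is meromorphic. We call its poles *exceptional*.

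Thus (3.8) defines a meromorphic function of $q^{1/2}$ whose Taylor series is $H_j$. For real $b$ and non-exceptional $q$ it is meromorphic of finite order in $x$, and bounded on $|\operatorname{Im}x|\ge1$. By dominated convergence it satisfies (3.5) in closed sectors avoiding the real axis.

## 4. Properties of the matrix $\mathbf F$

In Sections 4 and 5 we assume that $0<b<1$ and that $b^2$ is a quadratic irrational. We take the $P_i$ imaginary, with the $\mu_f$ distinct and nonzero, and likewise the $\mu'_f$. Fix $h>1+\max(|\mu_f|,|\mu'_f|)$. We write $x=x_1+ix_2$, and similarly for $y$ and $u$.

### 4.1 Degenerate values of the arguments

Let $\mathcal V(\mu)$ be the space of pairs $(g_0,g_1)$ of even meromorphic functions of finite order with two properties. First, $g_j$ has at most simple poles, located at the zeros of $N_j$:
$$
x=\pm(\tfrac Q2+\mu_f+mb+n/b),\qquad m,n\ge0,\quad m+n\equiv j .
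$$
Second,
$$
g_j(P_{rs})=\epsilon^j_{rs}\,g_{j+r}(P_{r,-s}). \tag{4.1}
$$
By evenness, (4.1) then holds for all integers $r\equiv s$.

Apply (A.2) to the denominator of $N_j$ with $w=\frac Q2+\mu_f-P_{rs}$. Apply it to the numerator with $(2r,2s)$ in place of $(r,s)$ and $w\to Q-2P_{rs}$. For $\hat N_j=4^{x^2}N_j$ near $P_{rs}$ this gives
$$
\hat N_j(x)=\frac{\epsilon^j_{rs}R^j_{rs}\,\hat N_{j+r}(P_{r,-s})}{P_{rs}^2-x^2}+\text{regular}.
$$
Hence *the pair $(16q)^{x^2/2}N_jg_j$ satisfies (3.1) if and only if $g$ satisfies (4.1).*

The same formula (A.2) gives
$$
S_\nu(w+rb+s/b)\,S_\nu(w)=\epsilon^\nu_{rs}\,S_{\nu+r}(w+rb)\,S_{\nu+r}(w+s/b).
$$
So $\Phi_{u,\nu}$ satisfies (4.1) for all $u,\nu$, and therefore so does $I$ as a function of $(x,j)$. For imaginary $y$, the poles of $I$ in $x$ arise from pinching of the contour between poles of $B$ and of $\Phi(x)$. They are simple and lie at the zeros of $N_j$.

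### 4.2 A difference equation

Put $(Tg)_j(x)=g_{j+1}(x+b)$ and
$$
X=(-1)^je^{i\pi bx},\quad Y=(-1)^{j'}e^{i\pi by},\quad p=-ie^{i\pi b^2/2},\quad\omega_f=e^{i\pi b\mu_f},\quad\omega=e^{i\pi b\sigma}.
$$
The shift $T$ sends $X$ to $p^2X$. Define the operator of Askey–Wilson type
$$
\mathcal L(\mu)=a(X)T+a(1/X)T^{-1}+a_0(X),\qquad a(X)=-\frac{\omega\prod_f(1+pX/\omega_f)}{p(1-X^2)(1-p^2X^2)} .
$$
Here $a_0=\sum_\pm\beta_\pm\big(X+X^{-1}\mp(p+p^{-1})\big)^{-1}$, with $\beta_\pm$ chosen so that $a_0+pXa$ is regular at $X=\pm1/p$. The $\beta_\pm$ are unchanged by $\mu\to-\mu$. The functions $a$, $1/a$ and $a_0$ are bounded on $|x_2|\ge h$.

**Lemma 1.** *In the variables $(x,j)$ one has $\mathcal L(\mu)I=(Y+Y^{-1})I$.*

*Proof.* Let $U=p^2(-1)^\nu e^{i\pi bu}$, and let a superscript $+$ denote $(u,\nu)\to(u+b,\nu+1)$. Write the integrand of (2.3) as $B\Phi\Psi$. From (A.1),
$$
\frac{T\Phi}\Phi=\frac{U-p^2X}{p(UX-1)},\qquad\frac{\Phi^+}\Phi=\frac1{X+X^{-1}-U-U^{-1}},\qquad\frac{B^+}B=\frac{p^2}{\omega U^2}\prod_f\Big(1+\frac{\omega_fU}p\Big).
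$$
The function $\mathcal L\Phi/\Phi-B^+\Phi^+/(B\Phi)$ is rational in $X$ and invariant under $X\to1/X$. The invariance excludes simple poles at $\pm1$. The choice of $a_0$ removes the poles at $\pm1/p$, where $T\Phi/\Phi=pX$. The two residues at $X=1/U$ cancel.

The function therefore equals its value at infinity, $\Lambda=\omega U/p^2+p^2/(\omega U)$. Since $\Psi=(Y+Y^{-1}-\Lambda^+)\Psi^+$,
$$
\mathcal L(B\Phi\Psi)=(Y+Y^{-1})(B\Phi\Psi)^++\Lambda B\Phi\Psi-(\Lambda B\Phi\Psi)^+ .
$$
For generic $x,y$, one contour separates the poles of all the terms, and each term is $O(e^{-\pi|u_2|/b})$. Sum over $\nu$, integrate, and shift the contour by $b$. ∎

**Lemma 2.** *$\mathcal L(\mu)$ preserves $\mathcal V(\mu)$.*

*Proof.* Evenness and finite order are clear. The shift $T$ creates new poles at $\frac Q2+\mu_f-b+n/b$, and these are zeros of $a$. The same holds for $T^{-1}$ by symmetry.

At $x=P_{rs}$ we have $X^2=p^{2r}$, so the coefficients are singular only at the points with $r=0,\pm1$. For $r=0$ the residue of $\mathcal Lg$ is proportional to $Tg-T^{-1}g$, which vanishes by (4.1). For $r=-1$ it is proportional to $Tg-pXg$, which vanishes by (4.1) and evenness, since $pX=\epsilon^j_{-1,s}$ there. The case $r=1$ follows by evenness.

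It remains to check (4.1) for $\mathcal Lg$. Fix $s$ and an orbit of $(r,j)\to(r+2,j+1)$. The sign $\epsilon=\epsilon^j_{rs}$ is constant on the orbit, and
$$
d_j(x)=g_j(x)-\epsilon\, g_{j+s}(x-s/b)
$$
vanishes on it. The shift in this formula leaves $X$ unchanged, so we must show that $\mathcal Ld$ also vanishes on the orbit.

This is immediate for $|r|\ge2$. Evenness settles $r=0$ and reduces $r=1$ to $r=-1$. It also gives $d_{j+1}(P_{1,s}+\xi)=-\epsilon\,d_j(P_{-1,s}-\xi)$. Hence $Td-pXd$ has a double zero at $P_{-1,s}$. It follows that $aTd+a_0d=a(Td-pXd)+(a_0+pXa)d$ vanishes there, as does $a(1/X)T^{-1}d$. ∎

Define the transform
$$
(\mathcal Kg)_j(x)=\frac18\sum_{j'}\int_{i\mathbb R}\frac{dy}i\,\varpi(y)\,I_{jj'}(x,y;\mu)\,g_{j'}(y).
$$

**Lemma 3.** *If $g\in\mathcal V(\mu')$ has Gaussian decay in vertical strips, then $(X+X^{-1})\,\mathcal Kg=\mathcal K\mathcal L(\mu')g$ for $x\in i\mathbb R$.*

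*Proof.* By (2.4) and Lemma 1, $(X+X^{-1})I=\mathcal L(-\mu')I$, with the operator acting on $(y,j')$. Move the shifts from $I$ to the other factors by displacing the contour by $\mp b$.

No pole is crossed. Indeed $b<Q/2$, so $I$ and $g$ are regular in $|y_1|\le b$, and $\varpi\, a(Y)$ is regular in $-b\le y_1\le0$. By (A.3), $I$ grows at most exponentially in this strip. Finally,
$$
\frac{\varpi(y-b)}{\varpi(y)}\,a(Y/p^2;-\mu')=\frac{Y/p^2-p^2/Y}{Y-1/Y}\,a(Y/p^2;-\mu')=a(1/Y;\mu'),
$$
and $a_0$ is even in $\mu'$. ∎

### 4.3 Estimates

Let $y=i\eta$ with $\eta\ge0$. Fix $0<\delta<b/2$ with $b+4\delta<Q/2$. Put
$$
\phi_j(x)=S_0(2x)\prod_fS_j(\tfrac Q2+\mu_f-x),\qquad I^0_{jj'}=2(-1)^{j(j'+1)}\phi_j(x)\,e^{\pi\eta(x-\sigma-Q/2)} .
$$
Formula (A.1) gives $aT\phi=-\phi$, and hence $aTI^0=Y^{-1}I^0$. With (A.3) it follows that $|\phi_j|=e^{O(|x|)}$ for $|x_2|\ge h$. Then (A.5) and evenness give
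$$
|N_j(x)|=|4^{-x^2}|\,e^{O(|x|)},\qquad|x_2|\ge h. \tag{4.2}
$$

**Lemma 4.** *There is a constant $K$ such that*
$$
|I|\le Ke^{K|x|}\,e^{\pi\eta(|x_1|+\delta-Q/2)},\qquad |x_2|\ge h, \tag{4.3}
$$
$$
|I-I^0|\le Ke^{Kx_1}\,e^{\pi\eta(x_1-\delta-Q/2)},\qquad x_2=\pm h,\quad x_1\ge2\delta . \tag{4.4}
$$
*Moreover, for some $\xi\in(0,b)$ and all $n\ge1$, one has $|I|\le(Kn)^{Kn}e^{Kn\eta}$ on the segment $x_1=\xi+nb$, $|x_2|\le h$.*

*Proof.* Let $x_1$ be bounded. On a vertical line with $|u_1|<Q/2$, at distance at least $\delta$ from the poles, (A.3) bounds the integrand of (2.3) by
$$
Ke^{K|x_2|}\,e^{-\pi(Q/2-u_1)|u_2|}\,e^{-\pi(Q/2+u_1)\eta}.
$$
The choice $u_1=-|x_1|-\delta$ proves (4.3) for $|x_1|\le b+2\delta$ and all $x_2$.

For $2\delta\le x_1\le b+2\delta$, move the line to $u_1=-x_1+\delta$. Only the pole $u=-x$ of the term $\nu=j$ is crossed. It contributes
$$
2(-1)^{j(j'+1)}\phi_j(x)\,S_{j+j'}(x-\sigma\pm y)=I^0_{jj'}\big(1+O(e^{-\pi\delta\eta})\big).
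$$
This proves (4.4) in that range.

Both bounds extend by induction in steps of $b$, using
$$
aTI=(Y+Y^{-1}-a_0)I-a(1/X)T^{-1}I,
$$
$$
aT(I-I^0)=Y^{-1}(I-I^0)+(Y-a_0)I-a(1/X)T^{-1}I .
$$
Since $|Y|^{-1}=e^{\pi b\eta}$, each step multiplies the bound by at most $Ke^{\pi b\eta}$. The last two terms of the second equation are controlled by (4.3), because $2\delta<b$.

For almost every $\xi$, the points $\xi+nb$ stay at distance at least $K^{-1}n^{-2}$ from the real parts of the zeros and poles of the coefficients. On the corresponding segments each step costs at most $Kn^Ke^{\pi b\eta}$. This gives the last claim. ∎

## 5. The fusion relation for real $b$

Let $\tau=it$, with $t$ large and $q'$ not exceptional for the primed blocks. Constants $C$ may depend on $t$, while constants $K$ do not. Put
$$
g_{j'}(y)=\frac{(16q')^{-y^2/2}H'_{j'}(y|q')}{N_{j'}(y;\mu')},\qquad\tilde H_j(x)=t^{2\gamma-1}(16q)^{x^2/2}N_j(x;\mu)\,(\mathcal Kg)_j(x).
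$$
Since $\theta_3(q')=\sqrt t\,\theta_3(q)$, relation (2.6) says that $\tilde H=H$.

### 5.1 Poles and residues

By Sections 3.3 and 4.1, $g\in\mathcal V(\mu')$. By (4.2),
$$
|g(y)|\le C\exp\big(\tfrac\pi{2t}\operatorname{Re}y^2+C|y|\big),\qquad|y_2|\ge h. \tag{5.1}
$$
With $C_b$ from (A.4), write
$$
\varpi(i\eta)\,g_{j'}(i\eta)=C_b^{-1}\,e^{\pi\eta(\sigma+Q/2)-\pi\eta^2/2t}\,w_{j'}(\eta).
$$
The function $w$ is holomorphic for $\operatorname{Re}\eta\ge h$. By (3.5) and (A.4),
$$
w_{j'}(\eta)\sim(\eta/2)^{-2\gamma}\,\vartheta_{j'}(q'),\qquad\eta\to\infty,\quad|\arg\eta|\le\pi/4. \tag{5.2}
$$

The function $I_{jj'}/\prod_f\Gamma_j(\frac Q2+\mu_f\pm x)$ is entire in $x$. Lemma 4 bounds it outside the strip $|x_2|<h$ and on segments crossing the strip. The maximum principle then bounds it between the segments.

So the integral $\mathcal Kg$ converges for all $x$ away from its poles and has finite order. By Section 4.1 it belongs to $\mathcal V(\mu)$. Consequently $\tilde H$ is even, has finite order, has poles only at $\pm P_{rs}$, and satisfies (3.1).

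### 5.2 Exponential type

By (5.1), for $|y_2|\ge h$,
$$
\log|\mathcal L^kg(y)|\le\frac\pi{2t}\big((|y_1|+kb)^2-y_2^2\big)+C(k+|y|+1).
$$
By Lemma 2, the poles of $\mathcal L^kg$ are simple and lie in a fixed set contained in $|y_1|\ge Q/2$. Inequality (A.6) therefore extends the bound to $y_1=0$, $|y_2|\le h$.

For $x=i\xi$ with $\xi>0$, Lemma 3 and (2.5) now give
$$
e^{\pi bk\xi}\,|\mathcal Kg(i\xi)|\le\exp\big(\tfrac\pi{2t}k^2b^2+C(k+\xi+1)\big).
$$
Take $k=\lfloor t\xi/b\rfloor$. With (4.2) we obtain $|\tilde H(i\xi)|\le Ce^{C\xi}$ for $\xi\ge h$. On the other hand, (4.2), (4.3) and (5.2) give
$$
|\tilde H(x)|\le C\exp\big(\tfrac{\pi t}2x_2^2+C|x|\big),\qquad x_2\ge h .
$$

For $\varepsilon>0$ consider $\tilde H(x+ih)\exp\big(i\varepsilon x^2-C'(1-i)x\big)$ in the first quadrant, with $C'$ large. It is bounded independently of $\varepsilon$ on the imaginary axis and in the sector $\pi tx_2\le4\varepsilon x_1$. The remaining sector has opening less than $\pi/2$, so the Phragmén–Lindelöf principle gives the same bound there.

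Let $\varepsilon\to0$, and treat the second quadrant in the same way. We conclude that $|\tilde H(x)|\le Ce^{C|x|}$ for $|x_2|\ge h$.

### 5.3 Asymptotic behavior

In the definition of $\tilde H$, use evenness to integrate over $\eta\ge0$ only. Replace $I$ by $I^0$ and discard the interval $\eta<h$. The result is
$$
\tilde H^0_j(x)=\frac{(-1)^j}2\,t^{2\gamma-1}\,\frac{4^{x^2}N_j\phi_j}{C_b}\sum_{j'}(-1)^{jj'}\int_h^\infty d\eta\;e^{-\pi(\eta-tx)^2/2t}\,w_{j'}(\eta).
$$
For $|\arg x|\le\pi/6$, turn the contour so that it passes through $tx$. Laplace's method, (5.2) and (A.5) give
$$
(-x^2/4)^j\,\tilde H^0_j(x)\longrightarrow\frac1{\sqrt{2t}}\sum_{j'}(-1)^{jj'}\vartheta_{j'}(q')=\vartheta_j(q).
$$
The last equality is Jacobi's inversion formula.

On the lines $x_2=\pm h$, estimates (4.2) and (4.4) give
$$
|\tilde H-\tilde H^0|\le C\exp\big(Kx_1-\tfrac{\pi t}2x_1^2+\tfrac{\pi t}2(x_1-\delta)^2\big)\le Ce^{(K-\pi t\delta)x_1}.
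$$
For large $t$ this is $O(e^{-x_1})$. The difference has exponential type, so the Phragmén–Lindelöf principle bounds it by $Ce^{-x_1+C|x_2|}$ in the adjacent sectors of opening $\pi/8$.

Thus $\tilde H_j\to\delta_{j0}\vartheta_0(q)$ in narrow sectors along both lines. By evenness this holds at both ends of each line. The rest of the half-plane $x_2\ge h$ is a sector of opening less than $\pi$, so $\tilde H$ is bounded on $|x_2|\ge h$.

### 5.4 Identification with the block

The point $P_{m,-n}$ and the poles $\pm P_{rs}$ within unit distance of it are mutually separated by at least $K^{-1}(m+n)^{-1}$. A unit interval at $\xi$ contains $O(1+|\xi|)$ poles. The sum over poles in (A.6) is therefore at most $K(m+n)$, and
$$
|\tilde H_j(P_{m,-n})|\le Ce^{K(m+n)} .
$$
For large $t$, the series in (3.8) with $v^j_{rs}=\tilde H_j(P_{r,-s})$ then has exponentially decreasing numerators.

Its difference from $\tilde H_j$ is entire, of finite order, and bounded outside a strip. Hence it is constant, and by Section 5.3 the constant is $\delta_{j0}\vartheta_0(q)$. So $\tilde H$ solves (3.8), with $v$ in the sequence space of Section 3.3. For large $t$ we have $\|\mathsf R(q)\|<1$, and the solution is unique. Therefore $\tilde H=H$.

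By (2.5) and (3.4), both sides of (2.6) are holomorphic in $\tau$ and continuous in $b>0$ and $P_i\in i\mathbb R$. They are invariant under $b\to1/b$, and the parameters admitted in Section 4 are dense among those with $b\le1$. This proves Theorem 2 for all $b>0$.

## 6. Complex central charge

Fix the $P_i$ and let $\mathfrak m_b$ be the harmonic measure of the upper half-plane at $b$. The lower half-plane is reached by $b\to1/b$. By (3.4), $k^{-1}\log^+M_k$ tends to zero locally uniformly on $\mathbb R\setminus\{0\}$ and is dominated by $C\log|Q|$. Hence
$$
\int\log^+M_k\;d\mathfrak m_b=o(k), \tag{6.1}
$$
locally uniformly for $\operatorname{Im}b\ge0$, $b\ne0$.

### 6.1 Convergence

Let $b$ be non-real. By Section 3.3 it suffices to show that $v=(1-\mathsf R)^{-1}v_0$ has no poles.

The coefficient of $x^{-2n}$ in the expansion of $H_{j,k}$ at infinity is a polynomial in $Q^2$. For real coupling, (3.6) on the circle $|x|=Ck^2Q$ bounds it by $C(Ck^2Q)^{2n}M_k$. By (A.6) and (6.1), its modulus at our $b$ is at most $e^{o(k)}$. So all the moments
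$$
\sum_{r,s}R^j_{rs}\,q^{rs/2}\,v^{j+r}_{rs}\,P_{rs}^{2n},\qquad n\ge0,
$$
are holomorphic in $q^{1/2}$ in the unit disc.

Suppose $v$ has a pole at $q_0$, with leading Laurent coefficient $\hat v\ne0$. Then $\hat v=\mathsf R(q_0)\hat v$, and all moments of $\kappa^j_{rs}=R^j_{rs}q_0^{rs/2}\hat v^{j+r}_{rs}$ vanish. It follows that
$$
P_{m,-n}^{2l}\,\hat v^j_{mn}=\sum_{r,s}\frac{\kappa^j_{rs}P_{rs}^{2l}}{P_{rs}^2-P_{m,-n}^2},\qquad l\ge0. \tag{6.2}
$$
The denominators are now bounded away from zero.

Choose $\varepsilon>0$ with $|q_0|e^{2\varepsilon}<1$. Put $E_N(a)=\sum_{l\le N}(\varepsilon a)^l/l!$ and $\Sigma_N=\sum|\kappa^j_{rs}|E_N(|P_{rs}|^2)<\infty$. By (6.2),
$$
|\hat v^j_{mn}|\,E_N(|P_{m,-n}|^2)\le C\,\Sigma_N .
$$
Since $P_{rs}^2=P_{r,-s}^2+rs$, we have $E_N(|P_{rs}|^2)\le e^{\varepsilon rs}E_N(|P_{r,-s}|^2)$. Each term of $\Sigma_N$ is therefore at most $C|R^j_{rs}|\,(|q_0|e^{2\varepsilon})^{rs/2}\,\Sigma_N$.

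By (3.7), the terms outside a finite set independent of $N$ sum to at most $\Sigma_N/2$. Hence $\Sigma_N$ is bounded in $N$.

We may now multiply (6.2) by $\theta^l/l!$, with $|\theta|\le\varepsilon$, and sum over $l$. This shows that $e^{\theta P^2_{m,-n}}\hat v^j_{mn}$ is a bounded nonzero fixed vector of $\mathsf R(q_0e^{2\theta})$. The exceptional set would then contain an open set, a contradiction. So $v$ has no poles, and (3.8) proves Theorem 1.

A circle $|q|=\rho$ without exceptional points remains so for nearby $b$. By Cauchy's formula, $H$ is thus jointly holomorphic in non-real $b$ and $q^{1/2}$. It is locally bounded in these variables, uniformly in $x\in i\mathbb R$.

### 6.2 Fusion

It remains to connect real and non-real $b$. Let $x\in i\mathbb R$, and let $b$ be near some $b_0>0$. The poles of the rational function $b\mapsto H_{j,k}(x)$ in the upper half-plane lie at $b=i\rho$, where $r\rho-s/\rho=\pm2|x|$ and $rs\le2k$. Each contributes at most $C\,m(\rho)\operatorname{Im}b$ to (A.6), with $m(\rho)=\min(\rho,1/\rho)$.

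The two signs are exchanged by $r\leftrightarrow s$, $\rho\to1/\rho$. For the upper sign, $\rho$ is comparable to $\max(\sqrt{s/r},|x|/r)$. Uniformly in $x$,
$$
\sum_{rs\le2k}m(\sqrt{s/r})\le Ck,\qquad\sum_{rs\le2k}m(|x|/r)\le2k\sum_r\frac{m(|x|/r)}r\le Ck .
$$
Together with (6.1), this gives $|H_{j,k}(x)|\le C\,2^k$ in a complex neighbourhood of $b_0$, for all $x\in i\mathbb R$.

For $\tau$ near $i$, both $|q|$ and $|q'|$ are close to $e^{-\pi}<\frac12$. By (2.5), both sides of (2.6) are then holomorphic in $(b,\tau)$ near $(b_0,i)$. By Section 5 they agree there.

By Section 6.1 they are also holomorphic on each of the two connected sets $\{\operatorname{Re}b>0,\ \pm\operatorname{Im}b>0,\ \operatorname{Im}\tau>0\}$. The identity theorem completes the proof of Theorem 2. ∎

## 7. Discussion

The theorems cover the whole domain of $c$ on which the Barnes functions, and hence $\mathbf F$, are defined. This includes the unitary interval $\frac32<c<\frac{27}2$ and all non-real $c$, where the hermiticity of the screening charge used in [3] is lost. The bootstrap equation followed from the symmetry (2.4), with no need for the distributional orthogonality relation.

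We have not treated $c\le\frac32$, the Ramond sector, or blocks with descendant external fields. For $c\le\frac32$ a different kernel is needed. In the other two cases the method would require the corresponding residue formulae and a solvable block to replace (3.3).

## Appendix A. Special functions and an inequality

In terms of the Barnes double gamma function,
$$
\Gamma_0(w)=\Gamma_b(\tfrac w2)\Gamma_b(\tfrac{w+Q}2),\qquad\Gamma_1(w)=\Gamma_b(\tfrac{w+b}2)\Gamma_b(\tfrac{w+1/b}2),\qquad S_\nu(w)=\frac{\Gamma_\nu(w)}{\Gamma_\nu(Q-w)} .
$$
These functions have poles at $-mb-n/b$ with $m,n\ge0$ and $m+n\equiv\nu$. Near zero, $S_0(w)\sim1/(\pi w)$.

**Shift relations.** For $\nu\in\{0,1\}$ (see [1, Section 5.1]),
$$
S_{\nu+1}(w+b)=i^{1-\nu}e^{-i\pi bw/2}\big(1-(-1)^\nu e^{i\pi bw}\big)S_\nu(w). \tag{A.1}
$$
The shift relations of $\Gamma_b$ show that $\Gamma_\nu(w+Q)\Gamma_\nu(w)/\big(\Gamma_{\nu+1}(w+b)\Gamma_{\nu+1}(w+1/b)\big)$ equals $2/w$ for $\nu=0$ and $1$ for $\nu=1$. Multiplying over a rectangle,
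$$
\frac{\Gamma_\nu(w+rb+s/b)\,\Gamma_\nu(w)}{\Gamma_{\nu+r}(w+rb)\,\Gamma_{\nu+r}(w+s/b)}=\prod_{\substack{0\le k<r,\ 0\le l<s\\k+l\equiv\nu}}\frac2{w+kb+l/b}. \tag{A.2}
$$

**Asymptotic behavior.** Let $\kappa_b=(b^2+b^{-2})/12$ and $L(v)=-\frac12(v^2-\kappa_b)\log v+\frac34v^2$. Away from the cone of poles, the Barnes expansion is $\log\Gamma_b(\frac Q2+v)=L(v)+c_b+o(1)$. With $d_0=Q/4$ and $d_1=(b-b^{-1})/4$ it gives
$$
\log\Gamma_\nu(\tfrac Q2+v)=2L(v/2)-d_\nu^2\log(v/2)+2c_b+o(1).
$$
For bounded $\operatorname{Re}w$ and $\operatorname{Im}w\to\pm\infty$,
$$
S_\nu(\tfrac Q2+w)\sim\exp\big(\mp i\pi(\tfrac14w^2+d_\nu^2-\kappa_b)\big). \tag{A.3}
$$
For $0<b<1$ the relative error is $O(e^{-\pi\delta|\operatorname{Im}w|})$ for any $\delta<b$.

Using $\sum\mu_f^2=2\sum P_i^2$ and $d_0^2-d_1^2=\frac14$, substitution gives
$$
N_j(i\eta)\sim C_b\,4^{\eta^2}e^{\pi\eta(Q/2-\sigma)}(\eta/2)^{2\gamma-2j}, \tag{A.4}
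$$
$$
N_j(x)\phi_j(x)=\frac{\Gamma_0(2x)\,\Gamma_0(Q+2x)}{\prod_f\Gamma_j(\frac Q2+x\pm\mu_f)}\sim C_b\,4^{-x^2}(x/2)^{2\gamma-2j}, \tag{A.5}
$$
with the same constant $C_b=2^{2\kappa_b-Q^2/4}e^{-12c_b}$. For real $b$ these hold for $|\arg\eta|\le\pi/4$ and $\operatorname{Re}x\ge0$. For complex $b$ we use only (A.4), with $\eta>0$.

**The Poisson–Jensen inequality.** Let $f$ be meromorphic of finite order and considered in a strip, or rational and considered in a half-plane. Then
$$
\log|f(x)|\le\int\log|f|\,d\mathfrak m_x+\sum_{\text{poles }P}\mathcal G(x,P), \tag{A.6}
$$
where $\mathfrak m_x$ is the harmonic measure and $\mathcal G$ the Green function. In a strip, $\mathfrak m_x$ has exponential tails and $\mathcal G(x,P)\le\log^+|x-P|^{-1}+Ke^{-|x-P|/K}$.

## Appendix B. The constants $A_{rs}$

In [9], $A_{rs}^{-1}$ is the $\Delta$-derivative of the norm of the singular vector $(G_{-1/2}^{rs}+\dots)|\Delta\rangle$. Let $W=\sum_kW_k\xi^k$ be the norm of the NS Whittaker vector, so that $W_{1/2}=1/2\Delta$. Then $A_{rs}$ is the residue of $W_{rs/2}$ at $\Delta=\Delta(P_{rs})$. We must therefore show that
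$$
\operatorname*{Res}_{x=-P_{rs}}W_{rs/2}=2^{rs-1}\prod(mb+n/b)^{-1}, \tag{B.1}
$$
where the product is over $-r<m\le r$, $-s<n\le s$, $m\equiv n$, $(m,n)\ne(0,0)$.

Let
$$
Z(a;\varepsilon_1,\varepsilon_2;\xi)=1+\frac{2\xi}{\varepsilon_1\varepsilon_2\big((\varepsilon_1+\varepsilon_2)^2-4a^2\big)}+\dots
$$
be the Virasoro Whittaker norm. By [20], its pole at $2a=-r'\varepsilon_1-s'\varepsilon_2$ first appears at level $r's'$. The residue in $a$ is $\frac12\prod(m\varepsilon_1+n\varepsilon_2)^{-1}$, over $-r'<m\le r'$, $-s'<n\le s'$, $(m,n)\neq(0,0)$.

The decomposition found in [21] and proved in [22] reads
$$
W=\sum_{N\in\mathbb Z}\frac{(-1)^N(4\xi)^{N^2/2}}{\ell_N(x)}\,Z(x+Nb;2b,\tfrac1b-b;4\xi)\,Z(x+\tfrac Nb;b-\tfrac1b,\tfrac2b;4\xi).
$$
Here, for $N\ge0$,
$$
\ell_N(x)=\ell_{-N}(-x)=\prod_{\substack{k,l\ge0,\ k+l<2N\\ k+l\text{ even}}}(2x+kb+l/b)(2x+Q+kb+l/b).
$$

Take $b$ generic and, by symmetry, $r\ge s$. For $N<\frac{r+s}2$, the two factors $Z$ produce a pole at $x=-P_{rs}$ starting at the total levels $\frac{rs}2+\frac12(N-s)^2$ and $\frac{rs}2+\frac12(N-r)^2$. For $N\ge\frac{r+s}2$ the pole comes from $\ell_N$, at level $N^2/2$. So only $N=s$ contributes at level $rs/2$.

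For $r>s$, the first factor $Z$, with $(r',s')=(\frac{r-s}2,s)$, supplies $\frac12$ and the factors of (B.1) with $s-r<m+n\le r-s$. The remaining two triangles of the rectangle come from $(-1)^s/\ell_s(-P_{rs})$. For $r=s$ the triangles fill the rectangle, and the $\frac12$ comes from the vanishing factor of $\ell_s$. In both cases the prefactor is $\frac12\,4^{rs/2}=2^{rs-1}$, which proves (B.1).
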